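\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\OO{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The squeezing function at h-extendible points]
{An elementary approach to the squeezing function at h-extendible boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} A short proof is given of Nikolov's theorem that an h-extendible
boundary point is strictly pseudoconvex as soon as the squeezing function tends to one
along some nontangential sequence. Apart from the standard normal form at such a point,
the proof needs only normal families and power series.
\end{abstract}

\maketitle

Let $\Delta$ be the unit disc and $\B_n$ the unit ball of $\C^n,$ $n\ge2.$
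For a bounded domain $D\subset\C^n$ and $z\in D,$ the value $s_D(z)$ of the squeezing
function is the supremum of all $s>0$ for which there is a holomorphic embedding
$f:D\to\B_n$ with
$$f(z)=0,\qquad s\B_n\subset f(D).$$

On a strictly pseudoconvex domain, $s_D$ has boundary limit one \cite{DGZ}.
The converse is false for $\CC^2$-smooth domains, by an example of J.E. Forn{\ae}ss and
E.F. Wold \cite{FW}. It was established by A. Zimmer \cite{Z} for $\CC^{2,\alpha}$-smooth
convex domains, and by S. Joo and K.-T. Kim \cite{JK} for pseudoconvex domains of finite
type in $\C^2.$

Recently, X. Qin \cite{Q} obtained the converse for all $\CC^{2,\alpha}$-smooth bounded
pseudoconvex domains. His local result requires $s_D\to1$ along the whole inner normal, or
along a sufficiently dense nontangential sequence. At h-extendible points, any
nontangential sequence is enough.

Here a point $a\in\partial D$ is called h-extendible \cite{Yu1,Yu2} (semiregular in
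\cite{DH}) if $\partial D$ is $\CC^\infty$-smooth, pseudoconvex and of finite type near $a,$
and the multitypes of Catlin and D'Angelo agree at $a.$ A sequence $a_j\to a$ in $D$ is
nontangential if $|a_j-a|=O(d_D(a_j)),$ where $d_D(z)=\operatorname{dist}(z,\partial D).$

\begin{theorem}\label{main} Let $D\subset\C^n$ be a bounded domain and let
$a\in\partial D$ be h-extendible. Assume that $s_D(a_j)\to1$ along some nontangential
sequence $a_j\to a.$ Then $\partial D$ is strictly pseudoconvex at $a.$
\end{theorem}

This theorem is due to N. Nikolov \cite{Nik}, who stated it for $\CC^\infty$-smooth,
bounded pseudoconvex domains; for the removal of the global assumptions, see \cite{MV,NV}.
He shows that the model domain at $a$ is biholomorphic to $\B_n$ by means of the boundary
asymptotics of the Carath\'eodory-Eisenman and Kobayashi-Eisenman volumes. P. Mahajan and
K. Verma \cite{MV} (for sequences on the normal) and Ninh Van Thu and Nguyen Quang Dieu
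\cite{NN} use Pinchuk's scaling method instead, with normality coming from peak functions
or from a taut bumped model. To get from the model back to the Levi form, both \cite{Nik}
and \cite{MV} appeal to the work of B. Coupet and S. Pinchuk \cite{CP} on biholomorphisms
of weighted homogeneous domains.

We keep the scaling scheme of \cite{JK,MV,NN}, but use no peak functions, bumping,
invariant metrics or boundary extension of mappings. Two elementary propositions take
their place. Proposition \ref{har} gives localization and normality at once. It is proved
by the reparametrization of Zalcman and Brody \cite{Za,Br}, which F. Berteloot
\cite{B1,B2} has combined with scaling before. Proposition \ref{ball} replaces \cite{CP}
by a Jacobian computation, followed by a rank argument that goes back to E. Calabi
\cite{Cal}. Normal translations and Jacobians also serve, in a different way, to single out
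the exponent $n+1$ in \cite{Q}.
\smallskip

We first recall the normal form at $a.$ Let $(m_1,\dots,m_n)$ be Catlin's multitype of
$a;$ its entries are integers with $m_1=1$ and $m_k\ge2$ for $k\ge2.$ For
$w=(w_1,w')\in\C^n$ and $t>0,$ put
$$\pi_t(w)=(t^{1/m_1}w_1,\dots,t^{1/m_n}w_n),\qquad
\sigma(w)=\Big(\sum_{k=1}^n|w_k|^{2m_k}\Big)^{1/2},$$
so that $\sigma\circ\pi_t=t\sigma.$ By \cite{Cat,DH,Yu1,Yu2}, on a neighborhood $U$ of $a$
there are holomorphic coordinates $\Phi$ with $\Phi(a)=0$ and a smooth defining function
$r$ of $D$ such that
\begin{equation}\label{nf}
r(\Phi^{-1}(w))=\rho(w)+o(\sigma(w)),\qquad\rho(w)=\re w_1+P(w').
\end{equation}
Here $P$ is a plurisubharmonic polynomial with no pluriharmonic terms,
$\rho\circ\pi_t=t\rho,$ and the model $E=\{\rho<0\}$ is of finite type. (The last property
is often taken as the definition of h-extendibility; see e.g. \cite{Bh}.) Of finite type
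we use only the following consequence:
\begin{equation}\label{ent}
\mbox{every holomorphic map }\C\to\C^n\mbox{ with values in }\partial E\mbox{ is constant.}
\end{equation}

Set $\Phi_t=\pi_{1/t}\circ\Phi.$ By \eqref{nf},
\begin{equation}\label{sc}
t^{-1}r\circ\Phi_t^{-1}\to\rho\quad\mbox{locally uniformly on }\C^n\mbox{ as }t\to0.
\end{equation}
After shrinking $U,$ we may choose a smooth function
$\tau:\C^n\setminus\{a\}\to(0,\infty)$ equal to $\sigma\circ\Phi$ on $U\setminus\{a\}.$ Then
$$\sigma\circ\Phi_t=\tau/t\quad\mbox{on }D\cap U.$$
Since $D$ is bounded, for $z\in D$ we have $\tau(z)\to0$ if and only if $z\to a.$

\begin{proposition}\label{har} There is a constant $C>0$ such that
$$\tau(g(z))\le(1-|z|)^{-C}\tau(g(0)),\qquad g\in\OO(\B_n,D),\ z\in\B_n.$$
\end{proposition}

\noindent{\it Proof.} Let $u=\log\tau.$ It is enough to bound
$$M(\varphi)=\max_{|\lambda|\le1}\,(1-|\lambda|)\,|\nabla(u\circ\varphi)(\lambda)|$$
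by a constant $C$ for all holomorphic maps $\varphi$ from a neighborhood of
$\overline\Delta$ to $D.$ Indeed, one may then take $\varphi(\lambda)=g(s\lambda v)$ with
$|v|=1$ and $0<s<1,$ integrate along a radius, and let $s\to1.$

Suppose that $M_j=M(\varphi_j)\to\infty,$ the maxima being attained at $\lambda_j\in\Delta.$
Put
$$\psi_j(\zeta)=\varphi_j\Big(\lambda_j+\frac{1-|\lambda_j|}{M_j}\,\zeta\Big),
\qquad|\zeta|\le M_j/2.$$
The argument $\lambda$ of $\varphi_j$ satisfies $1-|\lambda|\ge(1-|\lambda_j|)/2,$ whence
\begin{equation}\label{br}
|\nabla(u\circ\psi_j)|\le2,\qquad|\nabla(u\circ\psi_j)(0)|=1.
\end{equation}
As $D$ is bounded, the theorems of Montel and Liouville allow us to assume that $\psi_j$
converges to a constant locally uniformly on $\C.$ This constant is $a,$ for otherwise $u$
would be smooth near it and $\nabla(u\circ\psi_j)(0)$ would tend to $0.$

Thus $t_j=\tau(\psi_j(0))\to0,$ and $\chi_j=\Phi_{t_j}\circ\psi_j$ is defined on any given
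disc for large $j.$ Moreover,
$$\log\sigma(\chi_j(\zeta))=u(\psi_j(\zeta))-u(\psi_j(0))\le2|\zeta|$$
by \eqref{br}. So a subsequence of $(\chi_j)$ converges locally uniformly to an entire
map $\chi.$ We have $\sigma(\chi(0))=1$ and $|\nabla(\log\sigma\circ\chi)(0)|=1;$ hence
$\chi$ is not constant. By \eqref{sc}, the subharmonic function $\rho\circ\chi$ is
nonpositive on $\C,$ and therefore equals a constant $c.$ Then $\chi-(c,0')$ takes its
values in $\partial E,$ contrary to \eqref{ent}.\qed

\begin{proposition}\label{ball} If $E$ is biholomorphic to $\B_n,$ then
$m_2=\dots=m_n=2.$
\end{proposition}

\noindent{\it Proof.} Set $m=\sum_{k=1}^n1/m_k$ and $\kappa=2m/(n+1).$ Then
$0<\kappa\le1,$ and $\kappa=1$ only if $m_2=\dots=m_n=2.$ So it suffices to show that
$\kappa$ is an integer.

Let $e=(-1,0')$ and choose a biholomorphism $F:E\to\B_n$ with $F(e)=0.$ For
$\lambda\in\Delta,$ put
$$\zeta=\frac{\lambda-1}{\lambda+1},\qquad
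t=-\re\zeta=\frac{1-|\lambda|^2}{|1+\lambda|^2},\qquad\varphi(\lambda)=F(\zeta,0').$$
The map $A(w)=\pi_t(w)+(i\im\zeta,0')$ is an automorphism of $E$ with $A(e)=(\zeta,0')$
and complex Jacobian $JA=t^m.$ Hence $T=F\circ A\circ F^{-1}$ is an automorphism of $\B_n$
with $T(0)=\varphi(\lambda).$ Every automorphism of $\B_n$ satisfies
$|JT(0)|^2=(1-|T(0)|^2)^{n+1}$ \cite[\S2.2]{Ru}. By the chain rule, this reads
$$(1-|\varphi(\lambda)|^2)^{n+1}=
\frac{(1-|\lambda|^2)^{2m}}{|1+\lambda|^{4m}}\,
\left|\frac{JF(\zeta,0')}{JF(e)}\right|^2.$$
Since $JF$ has no zeros, the function
$$h(\lambda)=\log(1-|\varphi(\lambda)|^2)-\kappa\log(1-|\lambda|^2)$$
is harmonic on $\Delta.$ Its Taylor series at $0$ thus contains no mixed terms
$\lambda^k\bar\lambda^l,$ $k,l\ge1.$ But it contains only such terms, because
$\varphi(0)=0.$ So $h=0.$ Writing $\varphi(\lambda)=\sum_{k\ge1}c_k\lambda^k$ with
$c_k\in\C^n,$ we get
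$$\sum_{k,l\ge1}\langle c_k,c_l\rangle\lambda^k\bar\lambda^l=1-(1-|\lambda|^2)^\kappa.$$
Comparison of coefficients shows that the vectors $c_k$ are pairwise orthogonal, so at most
$n$ of them are nonzero. Therefore $(1-x)^\kappa=1-\sum_k|c_k|^2x^k$ is a polynomial in
$x\in[0,1),$ and $\kappa$ is an integer.\qed
\smallskip

\noindent{\it Proof of Theorem \ref{main}.} We may assume that $a_j\in U.$ The numbers
$t_j=-r(a_j)$ are comparable to $d_D(a_j),$ and $\tau(a_j)=O(|a_j-a|).$ So
nontangentiality gives a constant $K$ with
\begin{equation}\label{nt}
\tau(a_j)\le Kt_j.
\end{equation}
Hence the points $b_j=\Phi_{t_j}(a_j)$ form a bounded sequence, and we may assume that
$b_j\to b.$ By \eqref{sc}, $\rho(b)=-1;$ in particular, $b\in E.$

Choose numbers $s_j\to1$ and holomorphic embeddings $f_j:D\to\B_n$ with $f_j(a_j)=0$ and
$s_j\B_n\subset f_j(D).$ Set
$$g_j(z)=f_j^{-1}(s_jz),\qquad G_j=\Phi_{t_j}\circ g_j,\qquad
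F_j=f_j\circ\Phi_{t_j}^{-1}.$$
Proposition \ref{har} and \eqref{nt} give $\tau(g_j(z))\le Kt_j(1-|z|)^{-C}$ on $\B_n.$
Thus $g_j\to a$ locally uniformly, $G_j$ is defined on any given compact subset of $\B_n$
for large $j,$ and there
$$\sigma(G_j(z))\le K(1-|z|)^{-C}.$$
By \eqref{sc}, $F_j$ is defined on any given compact subset of $E$ for large $j,$ and
$|F_j|<1.$ Passing to a subsequence, we obtain locally uniform limits $G$ on $\B_n$ and
$F$ on $E.$ They satisfy $\rho\circ G\le0$ (by \eqref{sc}) and $|F|\le1.$

Since $G(0)=b$ and $F(b)=\lim F_j(b_j)=0,$ the maximum principle for $\rho\circ G$ and
$|F|^2$ shows that $G(\B_n)\subset E$ and $F(E)\subset\B_n.$ We can therefore let
$j\to\infty$ in the identities
$$F_j(G_j(z))=s_jz,\qquad G_j(F_j(w)/s_j)=w,$$
which hold for fixed $z\in\B_n,$ $w\in E$ and large $j.$ It follows that $F:E\to\B_n$ is a
biholomorphism with inverse $G.$

Now $m_2=\dots=m_n=2$ by Proposition \ref{ball}. So $P$ is a positive semidefinite
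Hermitian form, and by \eqref{nf} it is the Levi form of $\partial D$ at $a$ in the
coordinates $\Phi.$ If $P(v)=0,$ then the map $\zeta\mapsto(0,\zeta v)$ takes its values in
$\partial E,$ and $v=0$ by \eqref{ent}. Hence $P$ is positive definite.\qed
\smallskip

\noindent{\it Remark.} Nontangentiality enters only through \eqref{nt}. The same proof
therefore covers the weighted nontangential sequences of \cite[Theorem 1.2]{NN}.

\begin{thebibliography}{99}

\bibitem{B1} F. Berteloot, {\it Principe de Bloch et estimations de la m\'etrique de
Kobayashi des domaines de $\C^2$}, J. Geom. Anal. 13 (2003), 29--37.

\bibitem{B2} F. Berteloot, {\it M\'ethodes de changement d'\'echelles en analyse complexe},
Ann. Fac. Sci. Toulouse Math. (6) 15 (2006), 427--483.

\bibitem{Bh} G. Bharali, {\it Model pseudoconvex domains and bumping}, arXiv:1010.4451.

\bibitem{Br} R. Brody, {\it Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc.
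235 (1978), 213--219.

\bibitem{Cal} E. Calabi, {\it Isometric imbedding of complex manifolds}, Ann. of Math. 58
(1953), 1--23.

\bibitem{Cat} D. Catlin, {\it Boundary invariants of pseudoconvex domains}, Ann. of Math.
120 (1984), 529--586.

\bibitem{CP} B. Coupet, S. Pinchuk, {\it Holomorphic equivalence problem for weighted
homogeneous rigid domains in $\C^{n+1}$}, in: Complex analysis in modern mathematics,
FAZIS, Moscow, 2001, 57--70.

\bibitem{DGZ} F. Deng, Q. Guan, L. Zhang, {\it Properties of squeezing functions and global
transformations of bounded domains}, Trans. Amer. Math. Soc. 368 (2016), 2679--2696.

\bibitem{DH} K. Diederich, G. Herbort, {\it Pseudoconvex domains of semiregular type}, in:
Contributions to complex analysis and analytic geometry, Vieweg, Braunschweig, 1994,
127--161.

\bibitem{FW} J.E. Forn{\ae}ss, E.F. Wold, {\it A non-strictly pseudoconvex domain for which
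the squeezing function tends to 1 towards the boundary}, Pacific J. Math. 297 (2018),
79--86.

\bibitem{JK} S. Joo, K.-T. Kim, {\it On boundary points at which the squeezing function
tends to one}, J. Geom. Anal. 28 (2018), 2456--2465.

\bibitem{MV} P. Mahajan, K. Verma, {\it A comparison of two biholomorphic invariants},
arXiv:1807.09451.

\bibitem{Nik} N. Nikolov, {\it Behavior of the squeezing function near h-extendible
boundary points}, arXiv:1708.05823.

\bibitem{NV} N. Nikolov, K. Verma, {\it On the squeezing function and Fridman invariants},
arXiv:1810.10739.

\bibitem{NN} Ninh Van Thu, Nguyen Quang Dieu, {\it Some properties of h-extendible domains
in $\C^{n+1}$}, arXiv:1907.00152.

\bibitem{Q} X. Qin, {\it Normal limits of the squeezing function and strict
pseudoconvexity}, arXiv:2611.16703.

\bibitem{Ru} W. Rudin, {\it Function theory in the unit ball of $\C^n$}, Springer,
New York, 1980.

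\bibitem{Yu1} J. Yu, {\it Peak functions on weakly pseudoconvex domains}, Indiana Univ.
Math. J. 43 (1994), 1271--1295.

\bibitem{Yu2} J. Yu, {\it Weighted boundary limits of the generalized Kobayashi-Royden
metrics on weakly pseudoconvex domains}, Trans. Amer. Math. Soc. 347 (1995), 587--614.

\bibitem{Za} L. Zalcman, {\it A heuristic principle in complex function theory}, Amer.
Math. Monthly 82 (1975), 813--817.

\bibitem{Z} A. Zimmer, {\it Characterizing strong pseudoconvexity, obstructions to
biholomorphisms, and Lyapunov exponents}, Math. Ann. 374 (2019), 1811--1844.

\end{thebibliography}

\end{document}
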